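\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Sharp H\"older continuity of the Lyapunov exponent]{Sharp H\"older continuity of the Lyapunov exponent for cos-type Schr\"odinger cocycles with Liouvillean frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $C^2$ cos-type potential $v$ and any frequency with $\beta(\alpha)<\infty$, we show that the Lyapunov exponent and the integrated density of states are $\frac12$-H\"older continuous once the coupling satisfies $\lambda\ge K(v)\sup_{k\ge1}\|k\alpha\|^{-2/k}$. The exponent $\frac12$ is optimal, the power $2$ in the threshold is optimal, and the supremum cannot be replaced by an upper limit.

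\medskip\noindent Keywords: Schr\"odinger cocycle; Lyapunov exponent; Liouvillean frequency; Schur complement.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$, and write $\|x\|=\dist(x,\Z)$ for real $x$. This paper concerns the operators
\[
(H(x)u)_j=u_{j+1}+u_{j-1}+\lambda v(x+j\alpha)u_j
\]
on $\ell^2(\Z)$, with potential $v:\T\to\R$, coupling $\lambda>0$, phase $x$ and frequency $\alpha$. The frequency is irrational unless stated otherwise. Solutions of $H(x)u=Eu$ are propagated by the Schr\"odinger cocycle
\[
A(x)=\begin{pmatrix}E-\lambda v(x)&-1\\1&0\end{pmatrix},\qquad A_n(x)=A(x+(n-1)\alpha)\cdots A(x),
\]
whose Lyapunov exponent (LE) is $L(E)=\inf_n\frac1n\int_\T\log\|A_n(x)\|\,dx$.

Let $dN$ be the spectral measure of $H(x)$ at the origin, averaged over $x$. For every $x$ it is the weak limit of the normalized eigenvalue counting measures of $H(x)|_{[1,n]}$. Its distribution function $N$ is the integrated density of states (IDS). The Thouless formula (see \cite{DF}) states that
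\begin{equation}\label{thouless}
L(E)=\int\log|E-E'|\,dN(E').
\end{equation}

\subsection{The main results}
A function $v\in C^2(\T)$ is of \emph{cos-type} if it has exactly two critical points, both nondegenerate. Put
\[
\beta(\alpha)=\limsup_{k\to\infty}\frac1k\log\frac1{\|k\alpha\|},\qquad
\beta^*(\alpha)=\sup_{k\ge1}\frac1k\log\frac1{\|k\alpha\|}.
\]
One of these numbers is finite exactly when the other is. Liang, Wang and You \cite{LWY} proved that if $v$ is of cos-type, $\beta(\alpha)<\infty$ and $\lambda\ge\lambda_1(\alpha,v)$, then $L$ and $N$ are H\"older continuous with exponent $10^{-8}$. We obtain the optimal exponent for the same potentials and frequencies, with a threshold that is explicit in $\alpha$.

\begin{theorem}\label{main}
For every $C^2$ cos-type function $v$ there are constants $K$ and $C$, depending only on $v$, with the following property. If
\begin{equation}\label{threshold}
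\lambda\ge Ke^{2\beta^*(\alpha)},
\end{equation}
then for all $E,E'\in\R$,
\[
|L(E)-L(E')|+|N(E)-N(E')|\le C\lambda^{-1/2}|E-E'|^{1/2},\qquad L(E)\ge\log\lambda-C .
\]
\end{theorem}

The next two theorems show that this is sharp. Let $E_*$ be the top of the spectrum and $N_*(\eta)=1-N(E_*-\eta)$. By \eqref{thouless}, $L(E_*+\eta)-L(E_*)\ge N_*(\eta)\log2$. Hence a lower bound on $N_*$ limits the regularity of both $N$ and $L$. Genericity is meant in the sense of Baire.

\begin{theorem}\label{lower}
Fix $\alpha$ and $\lambda>0$. Let $v\in C^s(\T)$ for an integer $s\ge2$, with no assumption on its shape.
\begin{enumerate}
\item[(i)] One always has $\limsup_{\eta\to0}\eta^{-1/2}N_*(\eta)>0$.
\item[(ii)] If $0<L(E_*)<2\beta(\alpha)$, then $\limsup_{\eta\to0}\eta^{-1/s}N_*(\eta)=\infty$. Thus $L$ and $N$ are not $\frac12$-H\"older, and if $v\in C^\infty$ they are not H\"older with any exponent.
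\item[(iii)] The set of $v\in C^\infty(\T)$ with $L(E_*)<2\beta(\alpha)$ is open. For generic $v$ in this set, $L$ and $N$ are not H\"older with any exponent.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{nobeta}
Fix $b>0$. For a generic $C^\infty$ cos-type function $v$ and every positive integer $\lambda$, there is a frequency with $\beta(\alpha)=b$ for which $L$ and $N$ are not H\"older with any exponent. In particular, no threshold depending only on $v$ and $\beta(\alpha)$ can replace \eqref{threshold}.
\end{theorem}

\begin{remark}
For $b\ge1$, the frequency with partial quotients $a_{n+1}=\lceil e^{bq_n}/q_n\rceil$ has $\beta=b$ and $\beta^*\le b+\log6$. Also $L(E_*)\le\log(2\lambda\|v\|_\infty+3)$. If $v$ is analytic and nonconstant, then $L>0$ for all frequencies and energies once $\lambda\ge\lambda_0(v)$ \cite{SS}. So for this frequency and any analytic cos-type $v$, the LE is $\frac12$-H\"older when $\lambda\ge C(v)e^{2b}$ and is not H\"older at all when $C(v)\le\lambda\le e^{2b}/C(v)$. The factor $2$ in \eqref{threshold} therefore cannot be lowered.
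\end{remark}

\begin{remark}
It was suggested in \cite{LWY} that H\"older continuity generally fails when $\beta(\alpha)=\infty$. Theorem \ref{lower} confirms this for generic smooth $v$, and for every smooth $v$ with $L(E_*)>0$. We do not settle the case of an individual potential with $L(E_*)=0$, and we do not determine the best constant $K(v)$.
\end{remark}

\subsection{Related results and some remarks}
The study of cos-type potentials began with Sinai \cite{S} and Fr\"ohlich--Spencer--Wittwer \cite{FSW}. For Diophantine frequencies, Wang--Zhang \cite{WZ} proved positivity and weak H\"older continuity of the LE. Liang--Kung \cite{LK} extended the positivity to $\beta<\infty$. After \cite{LWY}, Xu--Ge--Wang \cite{XGW} reached the exponent $\frac12$ for Diophantine frequencies and showed that it is optimal there. They also proved finer properties, such as absolute continuity, which we do not address. Cao--Shi--Zhang \cite{CSZ} obtained every exponent below $\frac12$ on $\Z^d$, again for Diophantine frequencies. To our knowledge, \cite{LWY} has remained the best result covering all $\beta<\infty$.

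For analytic potentials with positive LE, H\"older continuity goes back to Goldstein--Schlag \cite{GS}. It was extended to $L>C\beta$ by Han--Zhang \cite{HZ}, and to $L>4\kappa\beta$ by Han--Schlag \cite{HS}, where $\kappa$ is the acceleration. For the almost Mathieu potential $v=2\cos2\pi x$ and Diophantine $\alpha$, see Bourgain \cite{B} and Avila--Jitomirskaya \cite{AJ}. For the same potential, Avila--Last--Shamis--Zhou \cite{ALSZ} proved a strong form of failure of H\"older continuity when $|\log\lambda|<\frac23\beta$. Since $L=\log\lambda$ on its spectrum for $\lambda>1$ \cite{BJ}, Theorem \ref{lower} gives failure whenever $0<\log\lambda<2\beta$. Some hypothesis on the shape of $v$ is needed in Theorem \ref{main}; see the examples in \cite{XZ,YY}.

Our proof uses neither large deviations nor the Avalanche Principle. We eliminate nonresonant sites by Schur complements, in the spirit of \cite{B,CSZ}. The three types of resonance below correspond to those of \cite{WZ}, and the role of opposite slopes is familiar from \cite{S,WZ,FV}. The main point is that the hopping between the remaining sites is the reciprocal of a Dirichlet determinant. We bound this determinant anew at each scale by counting eigenvalues, an idea related to \cite{JK}. The loss is a fixed constant per site and does not accumulate, which is what gives the sharp threshold. The lower bounds come from flat bands, a semiclassical effect known from \cite{HSj}.

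Section 2 collects facts on Schur complements and local models. Section 3 proves the Green's function estimate, apart from one lemma that is proved in Section 4. Theorem \ref{main} is deduced in Section 5. Section 6 proves Theorems \ref{lower} and \ref{nobeta}. The appendix contains the arithmetic facts and the analysis of the local models.

\section{Preliminaries}

\subsection{Lemmas on Schur complements}
Let $A$ be bounded and self-adjoint on $\ell^2(X)$, and let $S\subset X$. If the restriction of $A$ to $X\setminus S$ is invertible, let $G_S(A)$ be its inverse, extended by zero. Put
\[
W_S(A)=(1-G_S(A)A)|_{\ell^2(S)},\qquad F_S(A)=W_S(A)^*AW_S(A).
\]
Thus $W_S(A)u$ is the extension of $u$ annihilated by $A$ off $S$, and $F_S(A)$ is the Schur complement.

Elimination can be done in stages. Let $S'\subset S$, let $\nu$ be a positive invertible diagonal operator on $\ell^2(S)$, and put $B=\nu F_S(A)\nu$. By block inversion, $G_{S'}(A)$ exists if and only if $G_{S'}(B)$ does, and then
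\begin{equation}\label{stages}
\begin{gathered}
G_{S'}(A)=G_S(A)+W_S(A)\nu\,G_{S'}(B)\,\nu W_S(A)^*,\\
W_{S'}(A)\nu=W_S(A)\nu\,W_{S'}(B),\qquad \nu F_{S'}(A)\nu=F_{S'}(B).
\end{gathered}
\end{equation}

For a $C^2$ operator-valued function we use, at a given point, the submultiplicative norm
\[
|A|_\rho=\|A\|+\rho\|A'\|+\tfrac12\rho^2\|A''\|.
\]
Index sets are always held fixed when we differentiate. Note that $|\bigoplus A_j|_\rho\le3\sup_j|A_j|_\rho$.

\begin{lemma}\label{perturb}
If $\zeta=|G_S(M)|_\rho|T|_\rho\le\frac12$, then
\begin{gather*}
|G_S(M+T)|_\rho\le2|G_S(M)|_\rho,\qquad \|W_S(M+T)\|\le(1+2\zeta)\|W_S(M)\|,\\
|F_S(M+T)-F_S(M)|_\rho\le2|W_S(M)|_\rho^2\,|T|_\rho .
\end{gather*}
\end{lemma}
\begin{proof}
The first bound is a Neumann series. With $G=G_S(M+T)$ and $W=W_S(M)$, the others follow from $W_S(M+T)=(1-GT)W$ and $F_S(M+T)=F_S(M)+W^*(T-TGT)W$.
\end{proof}

\begin{lemma}\label{count}
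If $X$ is finite and $\|G_S(A)\|\le1/\eta$, then $A$ has at most $|S|$ eigenvalues in $(-\eta,\eta)$.
\end{lemma}
\begin{proof}
Otherwise the span of the corresponding eigenvectors contains some $u\ne0$ vanishing on $S$. Then $u=G_S(A)Au$, although $\|Au\|<\eta\|u\|$.
\end{proof}

\subsection{Three types of local model}
Put $R=400$, and fix absolute constants $1\gg\theta_2\gg\theta_1\gg\tau>0$, chosen in this order. In Sections 2--4 and the appendix, the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute and independent of $\theta_1,\theta_2,\tau$. We write $B(c,r)=[c-r,c+r]$. For $m\in\{1,2\}$ and $r\le10^{-4}$, a function $\cE$ is called \emph{$(m,r)$-small} if
\[
|\cE|_r\le R^3\theta_mr^m\qquad\text{and}\qquad\|\cE^{(m)}\|\le(1-r)\theta_m .
\]

\begin{definition}
A \emph{model} of radius $r$ is a real symmetric matrix function $M$ on an interval $I$ such that $M-M_0$ is $(m,r)$-small throughout $I$, where
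\[
\begin{array}{llll}
\text{type I:}&m=1,&I=B(0,r),&M_0(y)=\pm y;\\
\text{type II:}&m=2,&I=B(0,r),&M_0(y)=\pm y^2;\\
\text{type III:}&m=1,&I=B(0,100r),&M_0(y)=\diag(y,\,y_0-y),\quad|y_0|\le8r.
\end{array}
\]
\end{definition}

Let $\Phi=\det M$. In type I, let $Z$ consist of the unique zero of $M$, and put $d=0$. In types II and III we have $|\Phi-\det M_0|_r\lesssim\theta_mr^2$. Hence $|\Phi''|=2+O(\theta_m)$, and $\Phi$ has a unique critical point $y_*$. Put $d=|\Phi(y_*)|^{1/2}$. Let $Z$ be the zero set of $\Phi$, or $Z=\{y_*\}$ if there are no zeros. All these points lie in the middle half of $I$.

Put $w=|M_{12}(y_*)|$ in type III, and $w=0$ otherwise. Then $d\lesssim r$ and $w\lesssim\theta_1r$. Finally, set
\[
\gamma(\rho)=\rho,\qquad\gamma(\rho)=\rho^2,\qquad\gamma(\rho)=\frac{\rho^2}{\rho+w}
\]
in types I, II and III respectively. This function is increasing, and $\gamma(\rho)\gtrsim r^{m-2}\rho^2$ for $\rho\le r$.

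The next lemma describes a model at a smaller scale. It is proved in the appendix.

\begin{lemma}\label{zoom}
Let $M$ be a model of radius $r$.

\emph{(a)} If $\rho\le r$, then $|M^{-1}|_\rho\lesssim1/\gamma(\rho)$ wherever $\dist(y,Z)\ge\rho/2$.

\emph{(b)} If $\rho\le\tau r$ and $d,w\notin(\tau\rho,\rho/\tau)$, then one of four cases occurs.
\begin{description}
\item[Case 0] $d\ge\rho/\tau$ and $\Phi$ has no zeros. The bound in \emph{(a)} then holds on all of $I$.
\item[Case 1] $d,w\le\tau\rho$. The \emph{base point} $z$ is the zero of $M$ in type I, and $y_*$ otherwise. Let $M_1$ be $M_0$ with $y_0$ replaced by $0$, and let $\cE(y)=M(y)-M_1(y-z)$. On $B(z,R\rho)$,
\begin{equation}\label{persist}
|\cE|_\rho\le R^2\theta_m\rho^m,\qquad\|\cE^{(m)}\|\le(1-r)\theta_m.
\end{equation}
\item[Case 2] $d\ge\rho/\tau$ and $\Phi$ has two zeros. These are the base points, and we put $m'=1$.
\item[Case 3] $d\le\tau\rho$ and $w\ge\rho/\tau$. The base point is $y_*$, and we put $m'=2$.
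\end{description}
In Cases 2 and 3, each base point $z$ has a \emph{retained} coordinate, a sign $\sigma_z$ and a number $\kappa_z>0$ with the following properties. Let $G,W,F$ be formed from $M$ by taking $S$ to be the retained coordinate. On $B(z,R\rho)$,
\begin{gather}
|G|_\rho\lesssim1/\gamma(\rho),\qquad|W|_\rho\lesssim1,\qquad|\kappa_zF-\sigma_z(y-z)^{m'}|_\rho\le\tfrac1{20}\theta_{m'}\rho^{m'},\label{birth}\\
\kappa_z\gamma(\rho)\lesssim\rho^{m'},\qquad\kappa_zr^{m-2}\lesssim\theta_1\rho^{m'-2}.\label{kappa}
\end{gather}
In Case 2 the two signs $\sigma_z$ are opposite.
\end{lemma}

\section{The Green's function estimate}

Fix $E$, and put $\varepsilon=1/\lambda$, $t=E/\lambda$ and $h(x)=\varepsilon(H(x)-E)$. We write $G_S,W_S,F_S$ for the objects associated with $h(x)$. For $J\subset\T$, let $S(J,x)=\{j:x+j\alpha\in J\}$. Hypothesis \eqref{threshold} says that
\begin{equation}\label{hyp}
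\varepsilon^k\le K^{-k}\|k\alpha\|^2\qquad(k\ge1).
\end{equation}
In Sections 3--5, $C$ denotes constants that depend only on $v$. They do not depend on $K$ or on the step of the induction.

Constants $D\ge1$ and $0<c_0\le\tau^8/2$, depending only on $v$, will be fixed in the first step. A \emph{$\rho$-set} is a union $J$ of at most four arcs, each of length at most $\rho/c_0$, such that
\[
\|G_{S(J,x)}\|\le 2D\tau^{-1}\rho^{-2}\qquad\text{for all }x.
\]
We allow $J=\varnothing$ and $J=\T$.

\begin{theorem}\label{green}
If $K=K(v)$ is large enough and \eqref{hyp} holds, then a $\rho$-set exists for every $E\in\R$ and every $\rho>0$.
\end{theorem}

\subsection{Configurations}
A \emph{configuration} of radius $r\le10^{-4}$ and order $m=1$ consists of two centers $c_+,c_-\in\T$, with disjoint arcs $B(c_\pm,Rr)$ and signs $\sigma(c_\pm)=\pm1$. A configuration of order $m=2$ has one center $c$, with a sign $\sigma(c)$. In both cases each center carries a weight $\nu(c)>0$. Define
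\[
q=\min\{k\ge1:\|k\alpha\|\le2Rr\},\qquad\delta=\|q\alpha\|.
\]
The configuration has type II if $m=2$. It has type III if $m=1$ and $\|c_++k\alpha-c_-\|\le8r$ for some $|k|<q/2$; such a $k$ is unique and nonzero. Otherwise it has type I.

For $\ell=1,2,3$ we define sets $I^\ell\subset\T$, and we define blocks of sites, as follows.
\begin{itemize}
\item In types I and II, $I^\ell=\bigcup_cB(c,\ell r)$, and the block at $j$ is $\{j\}$.
\item In type III, $I^\ell=B(c_+,100\ell r)$, and the block at $j$ is the pair $(j,j+k)$.
\end{itemize}
A set $S\subset\Z$ is \emph{admissible for $x$} if it is the union of the blocks at $j\in Y$, where $S(I^1,x)\subset Y\subset S(I^3,x)$. Let $S(x)$ be the smallest admissible set.

An admissible set contains every $j$ for which $x+j\alpha$ is within $r$ of a center. Each of its sites $j$ has $x+j\alpha\in B(c_j,Rr)$ for a unique center $c_j$, and we put $\nu=\diag(\nu(c_j))$. By the definition of $q$ and of the types, distinct blocks do not interlace, and their distance is at least
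\[
n_0=q/2\quad\text{(type I)},\qquad n_0=q\quad\text{(type II)},\qquad n_0=q-|k|\quad\text{(type III)}.
\]

\begin{definition}
A configuration is \emph{good} if the following hold, with (G2) and (G3) required for all $x$ and all $S$ admissible for $x$.
\begin{enumerate}
\item[(G1)] $qr\ge c_0$.
\item[(G2)] $\|G_S\|\le D\tau^{-1}r^{-2}$ and $\|W_S\nu\|^2\le(1-r)Dr^{m-2}$.
\item[(G3)] $\nu F_S\nu-\diag\bigl(\sigma(c_j)(x+j\alpha-c_j)^m\bigr)_{j\in S}$ is $(m,r)$-small.
\item[(G4)] For every $\rho\ge r$ there is a $\rho$-set containing all the arcs $B(c,Rr)$.
\end{enumerate}
\end{definition}

In (G3), $x+j\alpha-c_j$ is represented in $[-Rr,Rr]$. We regard a model as a function on an arc of $I^1$ by placing the origin at the center of that arc.

\begin{lemma}\label{key}
For a good configuration, each arc of $I^1$ carries a model $M$ of the same type and radius, independent of $x$, such that for every $x$,
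\[
\nu F_{S(x)}\nu=\cM+T,\qquad\cM=\bigoplus_{j\in S(I^1,x)}M(x+j\alpha),\qquad|T|_1\le C^q\varepsilon^{n_0}.
\]
In type III we also have $w\le C^q\varepsilon^{|k|}$.
\end{lemma}

The proof is given in Section 4.

\subsection{Proof of Theorem \ref{green}}
We construct good configurations with radii tending to zero, unless the construction stops because $E$ lies in a spectral gap. The theorem then follows from (G4).

\medskip\noindent\textbf{The first step.}
At a critical point $c$ of $v$, put $\nu(c)^2=2/|v''(c)|$ and $\sigma(c)=\operatorname{sgn}v''(c)$. Choose $r_1=r_1(v)\le10^{-4}$ so that $|\nu(c)^2v''-2\sigma(c)|\le\theta_2/2$ on $B(c,Rr_1)$ for both critical points. If $\nu(c)^2|v(c)-t|\le\theta_2r_1^2$ for one of them, take it as the center of a configuration of order $2$ and radius $r_1$.

Otherwise $t$ is at distance at least $1/C$ from both critical values. If $t\notin v(\T)$, then $\|h(x)^{-1}\|\le C$ for large $K$. In that case we use $J=\varnothing$ for $\rho\le1$ and $J=\T$ for $\rho>1$. If $t\in v(\T)$, then $v-t$ has two zeros $c_\pm$, with $\pm v'(c_\pm)\ge1/C$. Take them as centers, with $\nu(c_\pm)^2=1/|v'(c_\pm)|$ and a sufficiently small radius $r_2(v)$.

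For either configuration, $|v-t|\ge1/C$ outside the arcs $B(c,r)$. By Taylor's formula, the diagonal part of $h$ satisfies (G3) with a margin depending only on $v$. The off-diagonal part is constant in $x$ and has norm at most $2/K$. Lemma \ref{perturb} therefore gives (G2) and (G3) with a suitable $D=D(v)$, for all large $K$. Finally, (G1) and (G4) hold with $c_0=\min(r_1,r_2,\tau^8/2)$ and $J=\T$.

\medskip\noindent\textbf{The next radius.}
Let a good configuration be given, and let $M,\cM,T$ be as in Lemma \ref{key}. The intervals $(\tau\rho,\rho/\tau)$ with $\rho\in\{\tau^2\delta,\tau^5\delta,\tau^8\delta\}$ are disjoint, so one of them contains neither $d$ nor $w$. Fix the corresponding $\rho$. Since $\delta\le2Rr$, we have $\rho\le\tau r$, and Lemma \ref{zoom}(b) applies. In type I both models are in Case 1, and $Z$ denotes the set of their two zeros.

By Lemma \ref{key}, the ratio $|T|_1/\gamma(\rho)$ is at most $C^q$ times
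\[
\frac{\varepsilon^{q/2}}\delta,\qquad\frac{\varepsilon^q}{\delta^2},\qquad\varepsilon^{q-|k|}\Bigl(\frac1\delta+\frac{\varepsilon^{|k|}}{\delta^2}\Bigr)
\]
in types I, II and III respectively. By \eqref{hyp}, each of these is at most $2K^{-q/2}$. We now fix $K$ so large that $2C^qK^{-q/2}\le\tau c_0/q$ for all $q\ge1$. Then (G1) gives
\begin{equation}\label{Tsmall}
|T|_1\le\tau r\,\gamma(\rho).
\end{equation}

\medskip\noindent\textbf{Intermediate radii.}
Let $\rho\le\rho'\le r$. Let $J$ consist of the points of $I^1$ within $2R\rho'$ of $Z$, together with their translates by $k\alpha$ in type III. Then $S(J,x)$ is a union of blocks of $S(x)$, and Lemma \ref{zoom}(a) applies at scale $\rho'$ to all the other blocks. From \eqref{Tsmall}, Lemma \ref{perturb}, \eqref{stages} and (G2) we obtain
\begin{equation}\label{Gbound}
\|G_{S(J,x)}\|\le\frac D{\tau r^2}+O\Bigl(\frac{Dr^{m-2}}{\gamma(\rho')}\Bigr)\le\frac D{\tau r^2}+O\Bigl(\frac D{\rho'^2}\Bigr).
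\end{equation}
Thus $J$ is a $\rho'$-set. In Case 0 the same estimate holds with $\rho'=\rho$ and $J=\varnothing$. The empty set is then a $\rho'$-set for every $\rho'\le\rho$, and the proof is finished.

\medskip\noindent\textbf{The new configuration.}
In the other cases we define a configuration of radius $\rho$.
\begin{itemize}
\item In Case 1 the centers are the base points $z$, together with $z+k\alpha$ in type III. Signs and weights are unchanged. Put $m'=m$ and $\kappa_z=1$.
\item In Cases 2 and 3 a base point $z$ gives the center $z$ if the first coordinate is retained, and $z+k\alpha$ if the second is. Its sign is $\sigma_z$. Its weight is $\sqrt{\kappa_z}$ times the old weight of that coordinate.
\end{itemize}
Two new centers either lie well inside different old arcs or are at distance $\gtrsim\rho/\tau$. So the new arcs of radius $R\rho$ are disjoint. They lie in every set $J$ just constructed, and hence in the old arcs. This proves (G4).

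The new return time $q'$ satisfies $\|q'\alpha\|\le2R\rho<\delta$, so $q'>q$. Lemma \ref{arith} gives $q'\rho\ge\tau^8/2$, which proves (G1).

Let $S'$ be admissible for $x$ in the new configuration, and let $\nu'$ denote the new weights. Then $S'\subset S(x)$. Consider the block of $S(x)$ at $j$. If it misses $S'$, then $x+j\alpha$ is farther than $\rho$ from each base point, so $\dist(x+j\alpha,Z)\ge\rho/2$. If it meets $S'$, then $x+j\alpha\in B(z,R\rho)$ for a base point $z$. In Cases 2 and 3 it then meets $S'$ exactly in the retained site. In Case 1 it is contained in $S'$. For type III this last statement holds because $|k|<q'/2$, so the new configuration has type III with the same $k$.

Lemma \ref{zoom} now gives $|G_{S'}(\cM)|_\rho\lesssim1/\gamma(\rho)$ and $|W_{S'}(\cM)|_\rho\lesssim1$. In Case 1, $W_{S'}(\cM)$ is the inclusion. We apply Lemma \ref{perturb}, with $\zeta\lesssim\tau r$, and then \eqref{stages}. As in \eqref{Gbound},
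\[
\|G_{S'}\|\le D\tau^{-1}r^{-2}+O(D\rho^{-2})\le D\tau^{-1}\rho^{-2}.
\]
In Case 1,
\[
\|W_{S'}\nu'\|^2\le(1+O(\tau r))(1-r)Dr^{m-2}\le(1-\rho)D\rho^{m-2}.
\]
In Cases 2 and 3, \eqref{kappa} gives $\|W_{S'}\nu'\|^2\lesssim Dr^{m-2}\max_z\kappa_z\lesssim\theta_1D\rho^{m'-2}$. This proves (G2).

Finally, let $\kappa$ be the diagonal operator formed from the numbers $\kappa_z$. By \eqref{Tsmall} and \eqref{kappa}, or by $\gamma(\rho)\le\rho^m$ in Case 1,
\[
\bigl|\nu'F_{S'}\nu'-\sqrt\kappa\,F_{S'}(\cM)\sqrt\kappa\bigr|_\rho\lesssim\tau r\gamma(\rho)\max_z\kappa_z\lesssim\tau r\rho^{m'}.
\]
In Cases 2 and 3, (G3) follows from \eqref{birth}. In Case 1 it follows from \eqref{persist}, since $(1-r)\theta_m+O(\tau r)\le(1-\rho)\theta_m$. The new configuration is therefore good, and its radius is at most $\tau r$. \qed

\section{Proof of Lemma \ref{key}}

Fix a good configuration. Since $h$ is tridiagonal, $F_S$ connects only consecutive elements of $S$. By (G1) and (G2), $r^{-1}\le Cq$ and $\nu(c)^2\le D/r$. Fixed powers of these bounds can be absorbed into $C^q$.

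\begin{lemma}\label{hop}
If $a<b$ are consecutive elements of an admissible set $S$ and $n=b-a$, then $|F_S(a,b)|_1\le C^{n+q}\varepsilon^n$.
\end{lemma}
\begin{proof}
Let $\Lambda=(a,b)\cap\Z$ and $P=\det h|_\Lambda$, with $P=1$ if $\Lambda$ is empty. By Cramer's rule, $F_S(a,b)=\pm\varepsilon^n/P$. Let $\mu_1\le\dots\le\mu_{n-1}$ be the moduli of the eigenvalues of $h|_\Lambda$. This matrix is a direct summand of $h|_{\Z\setminus S}$, so $\mu_1\ge r^2/C$.

For $\rho\ge r$, let $J$ be the $\rho$-set from (G4). Then $a,b\in S(J,x)$. Hence the restriction of $h$ to $\Lambda\setminus S(J,x)$ is a direct summand of its restriction to $\Z\setminus S(J,x)$. Any $q$ consecutive points of an orbit are $2Rr$-separated, so at most $C\rho/r\le Cq\rho$ of them lie in $J$. By Lemma \ref{count},
\[
\#\{i:\mu_i<\rho^2/C\}\le|\Lambda\cap S(J,x)|\le C_1(n+q)\rho ,
\]
where $C_1=C_1(v)$. Take $\rho=i/(2C_1(n+q))$. If this is smaller than $r$, use the bound on $\mu_1$ instead. In both cases $\mu_i\ge C^{-1}i^2(n+q)^{-2}$. Since $(n+q)^{n-1}/(n-1)!\le e^{n+q}$, we get
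\[
|P|\ge C^{-n}\Bigl(\frac{(n-1)!}{(n+q)^{n-1}}\Bigr)^2\ge C^{-(n+q)}.
\]
Finally, $(\log|P|)'=\tr\bigl((h|_\Lambda)^{-1}h'|_\Lambda\bigr)$, and one more differentiation gives $|1/P|_1\le Cn^2r^{-4}/|P|$.
\end{proof}

Two distinct blocks are at a distance $n\ge n_0\ge q/2$. For large $K$, every entry of $F_S$ between distinct blocks therefore has $|\cdot|_1$-norm at most
\begin{equation}\label{inter}
(C^3\varepsilon)^n\le(C^3\varepsilon)^{n_0}\le C^{3q}\varepsilon^{n_0}.
\end{equation}

Consider an arc of $I^1$ with center $c$. Let $S_c$ be the union of the blocks at $j\in S(I^2,c)$. For every $y$ in this arc, $S_c$ is admissible for $y$ and contains $S(y)$. Define $M(y)$ to be the block at $0$ of $\nu F_{S_c}(h(y))\nu$. By (G3) it is a model. In type III, Lemma \ref{hop} gives $w\le C^q\varepsilon^{|k|}$.

We compare $M(y)$ with the block at $0$ obtained from $S(y)$. By \eqref{stages}, $F_{S(y)}$ is a Schur complement of $F_{S_c}$, and the inverse that occurs in it is the compression of $G_{S(y)}$ to $S_c\setminus S(y)$. So on the block at $0$,
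\[
F_{S(y)}-F_{S_c}=-X^*G_{S(y)}X,
\]
where $X$ is the part of $F_{S_c}$ mapping this block into $S_c\setminus S(y)$. The matrix $X$ has at most two nonzero entries, and both obey \eqref{inter}. Differentiating the inverse gives $|G_{S(y)}|_1\le Cr^{-6}$. Hence the difference, with weights included, has $|\cdot|_1$-norm at most $C^q\varepsilon^{n_0}$.

By translation covariance, the block at $j$ of $\nu F_{S(x)}\nu$ differs from $M(x+j\alpha)$ by at most the same amount. Together with \eqref{inter}, this bounds the tridiagonal operator $T$ as required. \qed

\section{Proof of Theorem \ref{main}}

Let $\mu$ be the image of $dN$ under $E\mapsto E/\lambda$. Given $t\in\R$ and $\rho>0$, take a $\rho$-set $J$ from Theorem \ref{green}, and put $\eta=\tau\rho^2/(2D)$. If $J$ is empty, then $\mu(t-\eta,t+\eta)=0$. Otherwise choose $x\in J$, and let $n\to\infty$ with $n+1\in S(J,x)$. By Lemma \ref{count}, $h(x)|_{[1,n]}$ has at most $|[1,n]\cap S(J,x)|$ eigenvalues in $(-\eta,\eta)$. Equidistribution gives $\mu(t-\eta,t+\eta)\le|J|\le4\rho/c_0$. Consequently
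\[
\mu(B(t,\eta))\le C\sqrt\eta\qquad(t\in\R,\ \eta>0),
\]
which is the assertion about $N$.

By \eqref{thouless},
\[
L(\lambda t)-\log\lambda=\int\log|t-u|\,d\mu(u)\ge-\int_0^1\mu(B(t,a))\frac{da}a\ge-C.
\]
If $|t'-t|=\eta$, then
\[
L(\lambda t')-L(\lambda t)\le\int\log\Bigl(1+\frac\eta{|t-u|}\Bigr)d\mu(u)=\int_0^\infty\frac{\eta\,\mu(B(t,a))}{a(a+\eta)}\,da\le C\sqrt\eta .
\]
Exchanging $t$ and $t'$ completes the proof. \qed

\section{Proofs of Theorems \ref{lower} and \ref{nobeta}}

The notation of the induction is no longer in force. Put $V=\lambda v$ and $E_*=\max_x\max\operatorname{spec}H(x)$, which also makes sense for rational $\alpha$. Let
\[
Q_x=E_*-H(x)\ge0,\qquad P_n(x)=\det Q_x|_{[0,n-1]},\qquad P_0=1.
\]
Every finite restriction of $Q_x$ is positive definite, because $Q_x$ has no finitely supported null vector. We use three standard results; see also \cite{DF}.
\begin{enumerate}
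\item[(F1)] For irrational $\alpha$ and $\epsilon>0$, one has $\sup_x\|A_n(x)\|\le C_\epsilon e^{(L(E)+\epsilon)n}$ for all $n\ge0$ \cite{F}. By submultiplicativity, such a bound holds uniformly on a $C^0$-neighborhood of the cocycle.
\item[(F2)] If $\alpha$ is irrational and $E$ is in the spectrum, then $H(x)u=Eu$ has a nonzero bounded solution for some $x$ \cite{J}. After shifting and scaling, $\|u\|_\infty=1$ and $|u_0|\ge\frac12$.
\item[(F3)] If $Q_x|_\Lambda\ge g$ with $0<g\le1$, then $|(Q_x|_\Lambda)^{-1}(i,j)|\le2g^{-1}e^{-cg|i-j|}$ with an absolute $c>0$. This is the Combes--Thomas estimate.
\end{enumerate}

\subsection{Three lemmas}

\begin{lemma}\label{ims}
For every real $\alpha$ and every integer $\ell\ge1$ there are a phase $x_0$ and a unit vector $u$ supported in $[-\ell,\ell]$ with $\langle u,Q_{x_0}u\rangle\le C\ell^{-2}$. Here $C$ is absolute.
\end{lemma}
\begin{proof}
Take a real $\chi$ supported in $[-\ell,\ell]$ with $\sum\chi_j^2=1$ and $\sum(\chi_{j+1}-\chi_j)^2\le C\ell^{-2}$. Its translates $\chi^a$ satisfy
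\[
\sum_a\|\chi^au\|^2=\|u\|^2,\qquad\sum_a\langle\chi^au,Q_x\chi^au\rangle\le\langle u,Q_xu\rangle+C\ell^{-2}\|u\|^2.
\]
Choose $x$ and a unit vector $u$ with $\langle u,Q_xu\rangle\le\ell^{-2}$. Then translate and normalize a suitable $\chi^au$.
\end{proof}

\begin{lemma}\label{mass}
Let $q<q'$ be consecutive continued fraction denominators of $\alpha$, and let $\delta=\|q\alpha\|$. Suppose that for each $x$ in an arc of length $\delta$ there is a unit vector $u$ with $\langle u,Q_xu\rangle\le\eta$ whose part outside $[-4q',4q']$ has norm at most $\frac14$. Then $N_*(16\eta)\ge\delta/44$.
\end{lemma}
\begin{proof}
The translates of the arc by $j\alpha$, $0\le j<q'$, have disjoint interiors. For $x$ in their union we have such a vector with $\Lambda=[-5q',5q']$ in place of $[-4q',4q']$. Let $\Pi$ be the spectral projection of $Q_x$ on $[0,16\eta)$. Then $\|(1-\Pi)u\|\le\frac14$, so $\|\Pi1_\Lambda u\|\ge\frac12$ and $\tr(1_\Lambda\Pi1_\Lambda)\ge\frac14$. Integration in $x$ gives $|\Lambda|N_*(16\eta)\ge q'\delta/4$.
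\end{proof}

The next lemma shows that an approximate ground state can be translated by a fraction of $q$ sites at very small cost.

\begin{lemma}\label{flat}
Let $\alpha$ be real, $V\in C^s$ with $s\ge2$, and $\kappa\in(0,1]$. Let $\omega$ be the modulus of continuity of $V^{(s)}$. Suppose that $\delta=\|q\alpha\|>0$ is sufficiently small, that
\begin{equation}\label{Pq}
q\max_xP_{q-1}(x)\le\delta^{\kappa-2},
\end{equation}
and that $u$ is a unit vector with $\|Q_{x_0}u\|\le\delta^{s+1}$. Let $(Uf)_j=f_{j+q}$. Then for every $x$ in an arc of length $\delta$ there is a unit vector $u_x=\sum_nc_nU^nu$ such that
\[
|c_n|\le\frac C{1+n^2},\qquad\langle u_x,Q_xu_x\rangle\le C\eta,\qquad\text{where }\eta=\delta^s(\omega(\delta)+\delta).
\]
The constant $C$ and the required smallness of $\delta$ depend only on $s$, $\kappa$ and $\|V\|_{C^s}$.
\end{lemma}
\begin{proof}
\emph{Positivity.} Let $S$ be a residue class modulo $q$. The Schur complement $F=F_S(Q_x)$ is nonnegative and tridiagonal. Its off-diagonal entries are $-b_j$, where $b_j\ge1/\max P_{q-1}\ge q\delta^{2-\kappa}$. For $f\in\ell^2(\Z)$ and $g=f|_S$,
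\[
\langle f,Q_xf\rangle\ge\langle g,Fg\rangle=\langle|g|,F|g|\rangle+2\sum_{j\in S}b_j\bigl(|f_jf_{j+q}|-\operatorname{Re}\bar f_jf_{j+q}\bigr).
\]
Every term on the right is nonnegative. Replace $b_j$ by its lower bound, drop the terms involving absolute values, and average over the $q$ classes. Writing $U=e^{2\pi i\xi}$ with spectral variable $\xi\in\T$, we obtain
\begin{equation}\label{elliptic}
Q_x\ge-2\delta^{2-\kappa}\cos2\pi\xi .
\end{equation}

\emph{Localization in $\xi$.} Fix an integer $j_0>s/\kappa$, and put $a=1/(100(j_0+1))$. Convolve $V$ with a rescaled Schwartz kernel whose Fourier transform has compact support and equals $1$ near $0$. This gives a real trigonometric polynomial $\tilde V$ of degree at most $a/\delta$, with $\|V-\tilde V\|_\infty\le C\eta$ and $\|\tilde V''\|_\infty\le C$. Let $\tilde Q_x$ be $Q_x$ with $V$ replaced by $\tilde V$, keeping $E_*$ fixed. Write $\tilde Q=\tilde Q_{x_0}$. Then $\|\tilde Qu\|\le C\eta$, and $\eta\le C\delta^2$.

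Let $\delta_0=\pm\delta$ be congruent to $q\alpha$, and let $e_l$ be multiplication by $e^{2\pi il(x_0+j\alpha)}$. For a smooth function $\chi$ on $\T$,
\begin{equation}\label{comm}
\chi(\xi)e_l=e_l\chi(\xi+l\delta_0).
\end{equation}
Suppose $0\le\chi\le1$. The operator $[U^n,[U^{n'},\tilde Q]]$ is a shift times a second difference of $\tilde V$, so its norm is at most $C|nn'|\delta^2$. Expanding $\chi$ in a Fourier series gives $\|[\chi,[\chi,\tilde Q]]\|\le C_\chi\delta^2$. By \eqref{comm}, this self-adjoint operator vanishes on the range of $1-\Pi$, where $\Pi$ is the spectral projection onto the $a$-neighborhood of $\operatorname{supp}\chi'$. Therefore
\begin{equation}\label{loc}
\begin{split}
\langle\chi u,\tilde Q\chi u\rangle&=\operatorname{Re}\langle\chi^2u,\tilde Qu\rangle-\tfrac12\langle u,[\chi,[\chi,\tilde Q]]u\rangle\\
&\le C\eta\|\chi u\|+C_\chi\delta^2\|\Pi u\|^2 .
\end{split}
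\end{equation}

Let $m_j$ be the norm of the part of $u$ in $\{\|\xi\|\ge\frac13+3ja\}$. For $0\le j\le j_0$, choose $\chi_j$ equal to $0$ for $\|\xi\|\le\frac13+(3j+1)a$ and to $1$ for $\|\xi\|\ge\frac13+(3j+2)a$. By \eqref{elliptic}, the left side of \eqref{loc} for $\chi_j$ is at least $\frac12\delta^{2-\kappa}\|\chi_ju\|^2$. Hence
\[
m_{j+1}\le\|\chi_ju\|\le C\eta\delta^{\kappa-2}+C\delta^{\kappa/2}m_j .
\]
Iterating, $m_{j_0}\le C\eta\delta^{\kappa-2}+C\delta^{s/2}$. Thus $m_{j_0}\le\frac12$ and $\delta^2m_{j_0}^2\le C\eta$. The vector $f=(1-\chi_{j_0})u$ has norm at least $\frac12$ and spectral support in $\{\|\xi\|\le0.4\}$. By \eqref{loc} applied to $1-\chi_{j_0}$, it satisfies $\langle f,\tilde Qf\rangle\le C\eta$.

\emph{Translation.} Choose a smooth real function $\phi$ on $\T$ with $\phi(\xi)=\xi$ for $|\xi|\le0.45$. For $0\le t\le1$, let $U_t=e^{2\pi it\phi(\xi)}$, a unitary operator. By \eqref{comm}, $U_te_lf=e^{2\pi itl\delta_0}e_lU_tf$ whenever $|l|\le a/\delta$. Hence
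\[
U_t\tilde Q_{x_0}f=\tilde Q_{x_0+t\delta_0}U_tf.
\]
For $x=x_0+t\delta_0$ take $u_x=U_tf/\|f\|$. The bound on $c_n$ holds because $(1-\chi_{j_0})e^{2\pi it\phi}$ is bounded in $C^2$, uniformly in $t$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}
Below, $q<q'$ are large consecutive denominators of $\alpha$, and $\delta=\|q\alpha\|$.

\medskip\noindent(i) Take $u$ and $x_0$ from Lemma \ref{ims} with $\ell=q'$. The function $\varphi(x)=\langle u,Q_xu\rangle$ is nonnegative, and $|\varphi''|\le\|V''\|_\infty$. For $|y|\le\delta$,
\[
\varphi(x_0+y)\le\varphi(x_0+y)+\varphi(x_0-y)\le2\varphi(x_0)+\|V''\|_\infty y^2\le C\delta^2.
\]
Lemma \ref{mass} gives $N_*(C\delta^2)\ge\delta/44$.

\medskip\noindent(ii) Write $L=L(E_*)$, and fix $\beta'$ with $L/2<\beta'<\beta(\alpha)$. There are infinitely many $q$ with $\delta\le e^{-\beta'q}$. The entries of $A_n$ at energy $E_*$ are, up to sign, values of $P_n$, $P_{n-1}$ and $P_{n-2}$. So (F1) gives \eqref{Pq} for all large such $q$, with a fixed $\kappa>0$.

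To construct $u$ we use the cutoff argument of \cite{JM}. Fix $0<\epsilon<L/(16(s+2))$, and let $n=\lfloor\frac1{4\epsilon}\log\frac1\delta\rfloor$. Since $\max_x\|A_n(x)\|\ge e^{Ln}$, there is $n'\in\{n-2,n-1,n\}$ with $\max P_{n'}\ge\frac12e^{Ln}$. By (F1), $|P_{n'}'|\le Cne^{(L+\epsilon)n}$. Hence $P_{n'}\ge\frac14e^{Ln}$ on an arc of length $e^{-2\epsilon n}\ge\sqrt\delta$. Every orbit segment of length $q'$ meets this arc.

Take the bounded solution at $E_*$ from (F2). Each of $[-2q',-1]$ and $[1,2q']$ contains an interval of $n'$ sites whose determinant is at least $\frac14e^{Ln}$. By Cramer's rule and (F1), at two adjacent sites in the middle of such an interval the solution is at most
\[
Ce^{(L+\epsilon)n/2-Ln}\le e^{-Ln/4}\le C\delta^{s+2}
\]
in modulus. Truncate it there and normalize. We get a unit vector supported in $[-2q',2q']$ with $\|Q_{x_0}u\|\le\delta^{s+1}$.

The vectors $u_x$ from Lemma \ref{flat} have norm $O(q/q')=o(1)$ outside $[-4q',4q']$. By Lemma \ref{mass}, $N_*(C\eta)\ge\delta/44$ with $\eta=o(\delta^s)$.

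\medskip\noindent(iii) Call the set $\mathcal U$. It is open because $E_*$ is continuous in $v$ and $L$ is upper semicontinuous. For $s\ge2$, let $\mathcal O_s$ be the set of $v$ for which $N_*(\eta)>\eta^{1/s}$ for some $\eta\in(0,1/s)$. It is open by the min--max principle. It suffices to show that each $\mathcal O_s$ is dense in $\mathcal U$.

Fix $v\in\mathcal U$, and choose $\beta'$ and $q$ as in (ii). Take $u$ and $x_0$ from Lemma \ref{ims} with $\ell=\lceil\delta^{-1/2}\rceil$, and put
\[
\hat V(x)=V(x)-\sqrt\delta\,\sin^2\pi q(x-x_0).
\]
Then $\hat V\to V$ in $C^\infty$ as $q\to\infty$. Hats will refer to $\hat V$. Testing on $u$ shows that $\hat E_*\ge E_*-C\delta$. Consequently $\hat Q_x|_\Lambda\ge\sqrt\delta/4$ on every interval $\Lambda$ where the squared sine is at least $\frac12$.

Along an orbit the squared sine has period $1/\delta\le2q'$. So for every phase, each of $[-3q',-1]$ and $[1,3q']$ contains such an interval of length at least $1/(4\delta)$. By (F3), the bounded solution at $\hat E_*$ is $O(\delta^{-1/2}e^{-c/\sqrt\delta})$ in the middle of these intervals. Truncate it there and normalize.

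By the uniformity in (F1), condition \eqref{Pq} holds for $\hat V$. Apply Lemma \ref{flat} with $s+1$ in place of $s$, and then Lemma \ref{mass}. This gives $\hat N_*(C\delta^{s+1})\ge\delta/44$, so $\hat V/\lambda\in\mathcal O_s$ for large $q$. \qed

\subsection{Proof of Theorem \ref{nobeta}}
Fix $\lambda$ and a smooth cos-type $v$. First take $\alpha=1/p$ with $p$ large. Then $e(x)=\max\operatorname{spec}H(x)$ is the top eigenvalue of $H(x)$ on $\ell^2(\Z/p\Z)$, and it has a positive eigenvector $\psi$. The function $e$ has period $1/p$. Apply Lemma \ref{flat} with $q=1$ and $\kappa=1$, using an approximate eigenvector at a maximum point of $e$. It gives
\begin{equation}\label{C0flat}
\|E_*-e\|_\infty=O(p^{-s})\qquad\text{for every }s.
\end{equation}

Next we bound the gap below $e(x)$ on $\ell^2(\Z/p\Z)$. The second difference of $\psi$ is $(e-2-V(x+j/p))\psi_j$. Since $v$ is of cos-type, it is negative on one arc of $\Z/p\Z$ and nonnegative elsewhere. Hence $\psi$ is cyclically unimodal. Every site $j$ can therefore be reached from a maximum point $j_*$ along a path on which $\psi\ge\psi_j$. Writing $u=\psi f$ and using Cauchy--Schwarz along this path,
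\[
\langle u,(e-H)u\rangle=\sum_i\psi_i\psi_{i+1}|f_{i+1}-f_i|^2\ge p^{-1}\psi_j^2|f_j-f_{j_*}|^2 .
\]
Averaging over $j$ bounds the form below by $p^{-2}\|u-f_{j_*}\psi\|^2$. So the gap is at least $p^{-2}$. Differentiating the Riesz projection gives $\|e\|_{C^k}\le C_kp^{2k+1}$. By interpolation with \eqref{C0flat}, $E_*-e\to0$ in $C^\infty$.

Put $\hat V=V+E_*-e$. The added term is constant along orbits. Hence, for this potential, $E_*$ is the top of the spectrum at every phase, and there is a periodic solution at this energy. Its LE at $E_*$ is therefore zero.

The top of the spectrum is continuous in $\alpha$, since by Lemma \ref{ims} it is a uniform limit of finite-volume maxima. The LE is upper semicontinuous in $(\alpha,E)$. Frequencies with $\beta(\alpha)=b$ are dense, so for one of them $\hat V$ satisfies $L(E_*)<2b$.

Thus the open sets of Theorem \ref{lower}(iii), taken over all $\alpha$ with $\beta(\alpha)=b$, cover a dense open subset of the smooth cos-type functions. Countably many of them cover the same subset. In each, H\"older continuity fails outside a meager set. This proves the assertion for one $\lambda$, and we intersect over the positive integers. \qed

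\section{Appendix}

\subsection{Arithmetic of the frequency}
For consecutive continued fraction denominators $q<q'$ we used the following classical facts. One has $1/(2q')\le\|q\alpha\|\le1/q'$. One has $\|k\alpha\|\ge\|q\alpha\|$ for $0<k<q'$. Any $q'$ consecutive points of an orbit meet every arc of length $4/q'$.

\begin{lemma}\label{arith}
If $0<q<q'$ are any integers with $\|q'\alpha\|<\|q\alpha\|$, then $q'\|q\alpha\|\ge\frac12$.
\end{lemma}
\begin{proof}
Let $p$ and $p'$ be the integers nearest to $q\alpha$ and $q'\alpha$. Then $q'(q\alpha-p)-q(q'\alpha-p')$ is a nonzero integer of modulus at most $2q'\|q\alpha\|$.
\end{proof}

\subsection{Proof of Lemma \ref{zoom}}
In type III write $M=\left(\begin{smallmatrix}f_1&b\\b&f_2\end{smallmatrix}\right)$. At $y_*$, the equation $f_1'f_2+f_1f_2'=2bb'$ gives $|f_1-f_2|\lesssim\theta_1\|M\|$. Also $f_1f_2=w^2\pm d^2$ there, so $\|M\|^2\le(f_1-f_2)^2+4w^2+2d^2$. Hence $\|M(y_*)\|\lesssim d+w$. With $\mu(y)=|y-y_*|+d$, we have throughout $I$
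\begin{equation}\label{Msize}
\|M(y)\|\lesssim\mu(y)+w,\qquad\|M'\|\lesssim1,\qquad\|M''\|\lesssim1/r .
\end{equation}

\emph{Part (a) and Case 0.} In type I, the claim follows from $|M|\gtrsim\rho$, $|M'|\lesssim1$ and $|M''|\lesssim1/r$. In the other types $|\Phi''|\asymp1$. If $\Phi$ has zeros, they are at distance $\asymp d$ from $y_*$, and $|\Phi|\asymp\mu\dist(y,Z)$. If it has none, then $|\Phi|\asymp\mu^2$. At the points under consideration we therefore have
\[
\mu\gtrsim\rho,\qquad|\Phi|\gtrsim\rho\mu,\qquad|\Phi'|\lesssim\mu,
\]
and so $|1/\Phi|_\rho\lesssim1/(\rho\mu)$. This settles type II. In type III, Cramer's rule and \eqref{Msize} give $|M^{-1}|_\rho\lesssim(\mu+w)/(\rho\mu)\lesssim1/\gamma(\rho)$.

\emph{Case 1.} We have $\cE^{(m)}=(M-M_0)^{(m)}$, which gives the second bound in \eqref{persist}. If $m=1$, then $\|\cE(z)\|\lesssim\tau\rho$ and $\rho^2\|\cE''\|\lesssim\tau\rho$. Hence $|\cE|_\rho\le(R+1)\theta_1\rho+O(\tau\rho)$. If $m=2$, then $|\cE(z)|\le\tau^2\rho^2$ and $\cE'(z)=0$. Hence $|\cE|_\rho\le\frac12(R+1)^2\theta_2\rho^2+\tau^2\rho^2$.

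\emph{Cases 2 and 3.} In type II there is only one coordinate, so $G=0$, $W=1$ and $F=\Phi$. There we put $g=1$. In type III, let $g$ be the diagonal entry of larger modulus at $z$, and retain the other coordinate. Then $G=1/g$, the entries of $W$ are $1$ and $-b/g$, and $F=\Phi/g$. We claim that in type III,
\[
|g(z)|\asymp\|M(z)\|\asymp d+w .
\]
The upper bounds follow from \eqref{Msize}. In Case 3 the lower bound follows from $f_1f_2\ge w^2/2$ at $z$. In Case 2, $M(z)$ has rank one, so $\|M(z)\|\le2|g(z)|$. Moreover $d\asymp|\Phi'(z)|\lesssim\|M(z)\|$ and $w\le\|M(z)\|+O(d)$. This proves the claim.

Since $d+w\ge\rho/\tau$, it follows that $|g(z)/g-1|_\rho\lesssim\tau$ and $|b|_\rho\lesssim|g(z)|$ on $B(z,R\rho)$. The bounds on $G$ and $W$ follow.

In Case 2, let $\kappa_z$ and $\sigma_z$ be the modulus and the sign of $g(z)/\Phi'(z)$. On $B(z,R\rho)$ we have $|\Phi/\Phi'(z)-(y-z)|_\rho\lesssim\rho^2/d\le\tau\rho$. Therefore
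\[
|\kappa_zF-\sigma_z(y-z)|_\rho\lesssim\tau\rho,
\]
which gives \eqref{birth}. Here $\kappa_z\asymp1/d$ in type II, and $\kappa_z\asymp(d+w)/d$ in type III. So \eqref{kappa} follows from $d\ge\rho/\tau$ and $d+w\lesssim r$.

The derivative $\Phi'$ has opposite signs at the two zeros. In type III, $\Phi$ is concave and hence positive between them. Thus $M$ is definite there, with a constant sign, and $g(z)$ has that sign at both zeros. The two signs $\sigma_z$ are therefore opposite in both types.

In Case 3, put $\kappa_z=|g(z)|\asymp w$ and $\sigma_z=-\operatorname{sgn}g(z)$. Since $\Phi''=-2+O(\theta_1)$ and $d\le\tau\rho$, we have $|\Phi+(y-z)^2|_\rho\lesssim\theta_1\rho^2$ on $B(z,R\rho)$. Hence
\[
|\kappa_zF-\sigma_z(y-z)^2|_\rho\lesssim\theta_1\rho^2,
\]
which gives \eqref{birth} because $\theta_1\ll\theta_2$. Finally, $w\gamma(\rho)\le\rho^2$ and $w/r\lesssim\theta_1$, which is \eqref{kappa}. \qed

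\end{document}
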